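\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{question}[prop]{Question}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gitq}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\St}{St}
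\renewcommand{\bar}{\overline}

\begin{document}
\title[Global quotient presentations of smooth stacks]{Global quotient presentations of smooth Artin stacks in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth Artin stack of finite type over a field of positive characteristic, with linearly reductive stabilizers and generically trivial stabilizer. We prove that $X$ is a global quotient stack if and only if its diagonal is quasi-affine, and that $X$ has the resolution property if and only if its diagonal is affine. No moduli space and no polarization are assumed. When the diagonal is only separated, $X$ maps birationally onto a smooth quotient stack, by a morphism with the same \'etale local form as the stabilization of semistable curves.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Much of what is known about algebraic stacks is proved by comparing them with quotient stacks. Alper and Kresch \cite{ak} conjectured that a stack is \'etale locally a quotient near each point with linearly reductive stabilizer, and proved this for the stack of prestable curves. Alper, Hall and Rydh \cite{ahr} then proved a general local structure theorem, which now underlies the intrinsic construction of moduli spaces \cite{ahl}. It remains to understand when the local presentations can be replaced by a global one. For smooth stacks, a strong form of this problem was posed by Totaro \cite[Question 2]{totaro}.

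\begin{question}
\label{q:totaro}
Let $X$ be a smooth stack of finite type over a field, with affine diagonal. Is every coherent sheaf on $X$ a quotient of a vector bundle? Equivalently, is $X\cong[U/\GL_n]$ for a quasi-affine scheme $U$?
\end{question}

The general results in this direction concern finite stabilizers. Edidin, Hassett, Kresch and Vistoli \cite[Thm.\ 2.18]{ehkv} showed, using jet bundles, that a smooth Deligne--Mumford stack with generically trivial stabilizer is a global quotient. Totaro \cite[Thm.\ 1.2]{totaro} answered Question \ref{q:totaro} for such stacks when there is a coarse moduli space which is a scheme with affine diagonal; see also \cite{kv}. For stabilizers of positive dimension, the closest result is the characterization of smooth toric stacks by Geraschenko and Satriano \cite{gs}, which assumes an action of a dense torus.

Once stabilizers have positive dimension, jets no longer form vector bundles, and the theorem of \cite{ehkv} fails. For $g\ge 3$ the stack $\fM_g^{\mathrm{qs}}$ of quasistable curves is smooth, its stabilizers are extensions of finite groups by tori, and its generic stabilizer is trivial. It is observed in \cite[\S 2.2]{ak}, following \cite{kresch}, that $\fM_g^{\mathrm{qs}}$ is not a global quotient and that its diagonal is not even quasi-affine.

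We show that in positive characteristic the diagonal is the only obstruction. Call a stack \emph{toral} if the identity components of its geometric stabilizers are diagonalizable. In characteristic $p>0$ every stack with linearly reductive stabilizers is toral, by Nagata's theorem \cite[IV, \S 3, 3.6]{dg}.

\begin{thm}
\label{thm:main}
Let $X$ be a smooth toral stack of finite type over a field of characteristic $p>0$, with generically trivial stabilizer.
\begin{itemize}
\item[$\mathrm{(i)}$] $X$ is a global quotient stack if and only if its diagonal is quasi-affine.
\item[$\mathrm{(ii)}$] $X\cong[U/\GL_n]$ for a quasi-affine scheme $U$ if and only if its diagonal is affine.
\end{itemize}
\end{thm}

In particular, under the hypotheses of the local structure theorem, a single affine scheme presents the whole stack.

\begin{cor}
\label{cor:global}
Let $X$ be a smooth stack of finite type over a field of characteristic $p>0$, with affine diagonal and generically trivial stabilizer. Suppose that the stabilizers at closed points are linearly reductive, as is the case if $X$ has a good moduli space. Then $X$ has the resolution property, and $X\cong[\Spec(A)/G]$ for an affine group scheme $G$ of finite type.
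\end{cor}

The good moduli space need not be quasi-projective, or even a scheme. The proof of Theorem \ref{thm:main} also gives a criterion for smooth stacks with arbitrary stabilizers. A stack is a global quotient exactly when it carries a vector bundle on which all stabilizers act faithfully \cite[Lem.\ 2.12]{ehkv}. Call a vector bundle \emph{nearly faithful} if its frame bundle is toral and has generically trivial stabilizer. Theorem \ref{thm:main} is the case of the next result in which the trivial bundle is nearly faithful.

\begin{thm}
\label{thm:general}
Let $X$ be a smooth stack of finite type over a field of characteristic $p>0$. Then $X\cong[U/\GL_n]$ for an algebraic space (resp., a quasi-affine scheme) $U$ if and only if $X$ has a nearly faithful vector bundle and quasi-affine (resp., affine) diagonal.
\end{thm}

Semistable curves turn out to describe what happens for all other diagonals. Put $\cA^r=[\A^r/\Gm^r]$, and let $\cA^r\to\cA^1$ be given by the product of the coordinates. A \emph{standard chart} is a stack
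\begin{equation}
\label{eqn:standard}
\cW=U\times_{(\cA^1)^m}(\cA^{r_1}\times\cdots\times\cA^{r_m}),\qquad r_j\ge 1,
\end{equation}
where $U$ is a connected affine scheme, \'etale over $\A^m$. By \cite[\S 4.2 and \S 8]{ak}, the projections $\cW\to U$ are the \'etale local models of the stabilization morphism $\fM_g^{\mathrm{ss}}\to\bar{\mathcal M}_g$.

\begin{thm}
\label{thm:structure}
Let $X$ be a smooth connected stack of finite type over an algebraically closed field of characteristic $p>0$, with separated diagonal and a nearly faithful vector bundle. There exist a product $G$ of general linear groups, a smooth quasi-affine $G$-variety $Y$, and a surjective morphism
\[ X\to[Y/G] \]
which is an isomorphism over a dense open substack and has the following property. The stack $X\times_{[Y/G]}Y$ has an \'etale cover by standard charts $\cW$, and each $\cW\to Y$ is the composite of the projection $\cW\to U$ with an \'etale morphism $U\to Y$.
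\end{thm}

Two limitations should be stated. We do not know whether Theorem \ref{thm:main} holds in characteristic zero. We also do not construct vector bundles that detect a nontrivial generic stabilizer; for gerbes this is the problem of the surjectivity of the Brauer map \cite{ehkv}.

The proof has four stages. In Section \ref{sec:frames} we replace $X$ by a frame bundle $P$ whose stabilizers act trivially on every vector bundle of $X$. In Section \ref{sec:frob} we compute the weights of the Frobenius direct images of $\cO_P$, and deduce that $P$ is covered by standard charts (Proposition \ref{prop:standard}). This is the only step that uses the characteristic. As a consequence, the jet bundles of the Deligne--Mumford locus of $P$ extend to vector bundles on $P$. Section \ref{sec:jets} shows that frame bundles of jets have enough functions (Proposition \ref{prop:jets}), and Theorem \ref{thm:structure} follows in Section \ref{sec:stab}. Theorems \ref{thm:main} and \ref{thm:general} are proved in Section \ref{sec:proof}. There a quasi-affine diagonal provides line bundles \'etale locally on $Y$, and their Chern classes produce a vector bundle on $X$.

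\subsection*{Conventions}
Stacks are algebraic and of finite type over a field $k$ of characteristic $p>0$, with quasi-compact and separated diagonal. Generically trivial stabilizer means that some dense open substack is a scheme. Vector bundles have finite rank, and $\Fr(V)$ is the frame bundle of $V$. We write $\cO(P)$ for $\Gamma(P,\cO_P)$ and $G_x$ for the stabilizer at $x$. Until \S\ref{subsec:end}, the field $k$ is algebraically closed and $X$ is a smooth connected stack with a nearly faithful vector bundle.

\section{Frame stacks}
\label{sec:frames}

\subsection{Local structure}
We use the local structure theorem in the following form.

\begin{lemma}
\label{lem:chart}
Let $P$ be a smooth stack with affine stabilizers, and let $x\in P(k)$ be a point such that $H=G_x^0$ is diagonalizable. There exist a representation $N$ of $H$, a connected affine \'etale neighborhood $(U,u)$ of the origin of $N\gitq H$, and an \'etale morphism
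\[ [W/H]\to P,\qquad W=U\times_{N\gitq H}N, \]
which sends $w=(u,0)$ to $x$ and identifies the stabilizer of $w$ with $G_x^0$. If $P$ has generically trivial stabilizer, then $N$ is faithful.
\end{lemma}

\begin{proof}
Since $H$ is linearly reductive and $G_x/H$ is \'etale, \cite[Thm.\ 1.1]{ahr} gives an \'etale neighborhood $[\Spec(B)/H]\to P$ with an $H$-fixed point over $x$. That point is smooth and closed, so \cite[Thm.\ 1.2]{ahr} refines the neighborhood to one of the stated form.

The kernel $K$ of $N$ acts trivially on $W$, which gives a homomorphism from $K\times W$ to the pullback of the inertia stack of $P$. If $P$ has generically trivial stabilizer, this homomorphism is trivial over a dense open subset of the smooth scheme $W$. As inertia is separated, it is trivial. It is injective over $w$, so $K=1$.
\end{proof}

\begin{remark}
\label{rem:closed}
An \'etale morphism of stacks induces \'etale isogenies on the identity components of stabilizers. The neighborhoods of the closed points cover $P$. Hence a smooth stack with affine stabilizers is toral as soon as $G_x^0$ is diagonalizable at all closed points.
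\end{remark}

\subsection{First reduction}
A \emph{frame stack} is a finite fiber product $P$ over $X$ of frame bundles of vector bundles on $X$. It is a torsor under a product $G$ of general linear groups, and vector bundles on $X$ are the same as $G$-equivariant vector bundles on $P$. An \emph{enlargement} of $P$ is a frame stack obtained by adding more factors. A frame stack is smooth and connected. It is affine over $X$, so it has quasi-affine or affine diagonal if $X$ does.

We call $P$ \emph{minimal} if its stabilizers act trivially on the fibers of all vector bundles pulled back from $X$.

\begin{lemma}
\label{lem:minimal}
Minimal frame stacks exist. They are toral and have generically trivial stabilizer. If $P'$ is an enlargement of a minimal frame stack $P$, then $P'$ is minimal and $P'\to P$ preserves stabilizers.
\end{lemma}

\begin{proof}
The kernel $K_V$ of the action of inertia on a vector bundle $V$ is a closed substack of the noetherian inertia stack of $X$, and $K_{V\oplus V'}=K_V\cap K_{V'}$. So some $K_V$ is contained in all the others, and then $\Fr(V)$ is minimal. The stabilizers of a minimal frame stack lie in the kernel of a nearly faithful bundle, which gives the second assertion. The last one follows from the definition.
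\end{proof}

Consider the following condition on a smooth connected stack $P$.
\begin{itemize}
\item[$(\mathrm{D})$] There is a dense affine open subscheme $P_0\subset P$ such that each prime divisor $D_i$ of $P$ outside $P_0$ is the divisor of a function $f_i\in\cO(P)$.
\end{itemize}
It implies that $\cO(P_0)=\cO(P)[1/\prod f_i]$. It is inherited by torsors over $P$ under smooth connected linear algebraic groups.

\begin{lemma}
\label{lem:D}
Every minimal frame stack has an enlargement satisfying $(\mathrm{D})$.
\end{lemma}

\begin{proof}
Choose any dense affine open subscheme $P_0\subset P$. The stack $P$ is open in a vector bundle $E$ over $X$, and each $\cO(D_i)$ extends to $E$. Pullback identifies the groupoids of line bundles on $X$ and on $E$, by descent from the case of smooth schemes. So each $\cO(D_i)$ comes from a line bundle on $X$, and we enlarge $P$ by these line bundles.
\end{proof}

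\section{Frobenius and the stabilizers of a minimal frame stack}
\label{sec:frob}

Let $q=p^e$, and write $F$ for the $e$th power of the absolute Frobenius of any stack. In the situation of Lemma \ref{lem:chart}, let $M$ be the character group of $H$. Let $\xi_1,\dots,\xi_n$ be homogeneous linear coordinates on $N$, of degrees $\chi_1,\dots,\chi_n\in M$.

\subsection{Frobenius direct images}
The following computation is a stack version of the description of Frobenius direct images on toric varieties \cite{thomsen}.

\begin{lemma}
\label{lem:frob}
If $P$ is smooth and toral, then $F_*\cO_P$ is a vector bundle. A degree $\chi\in M$ occurs in its fiber at $x$ if and only if
\begin{equation}
\label{eqn:weights}
q\chi=a_1\chi_1+\dots+a_n\chi_n\quad\text{for some integers } 0\le a_i<q.
\end{equation}
\end{lemma}

\begin{proof}
The relative Frobenius of an \'etale morphism of stacks is an isomorphism: after base change to a scheme, the source is presented by a groupoid of \'etale spaces over that scheme. By flat base change we may therefore take $P=[W/H]$.

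Write $W=\Spec(B)$. Quasi-coherent sheaves on $P$ are $M$-graded $B$-modules, and $F^*$ is extension of scalars along $b\mapsto b^q$, with degrees multiplied by $q$. Its right adjoint sends $B$ to the module
\[ B'=\bigoplus_{\chi\in M}B_{q\chi}, \]
where $B_{q\chi}$ has degree $\chi$ and $b\in B$ acts as $b^q$. The $q$-torsion subgroup $M[q]$ acts $B$-linearly on $B'$ by shifting the index. This makes $B'$ a free module over the local artinian ring $\FF_p[M[q]]$. Hence, as an ungraded $B$-module, $B'$ has a finite filtration whose quotients are isomorphic to $\bigoplus_{\psi\in qM}B_\psi$. This last module is a direct summand of the Frobenius direct image of $\cO_W$, which is finite locally free because $W$ is smooth. So $B'$ is finite locally free.

Let $\fm$ be the ideal of $w$. The degree $\chi$ part of $B'/\fm B'$ is the degree $q\chi$ part of $B/\fm^{[q]}=k[\xi_1,\dots,\xi_n]/(\xi_1^q,\dots,\xi_n^q)$. This gives \eqref{eqn:weights}.
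\end{proof}

\subsection{Descent to $X$}
If $P$ is a frame stack, $F_*\cO_P$ need not descend to $X$. We get around this with the Steinberg module, much as in \cite{haboush}.

\begin{lemma}
\label{lem:steinberg}
If $P$ is a minimal frame stack and $x\in P(k)$, then $G_x^0$ acts trivially on the fiber of $F_*\cO_P$ at $x$.
\end{lemma}

\begin{proof}
The structure group $G$ of $P\to X$ is defined over $\FF_p$; let $G_e$ be its $e$th Frobenius kernel. The Frobenius of $X$ factors as
\[ X\stackrel{\alpha}\longrightarrow X'=X\times_{BG,F}BG\stackrel{\beta}\longrightarrow X. \]
The fiber of the second projection $X'\to BG$ is $P$, and the base change of $\alpha$ to this fiber is $F\colon P\to P$. The base change of $\beta$ along $P\to X$ is the projection $P\times BG_e\to P$. Thus $\cE=F_*\cO_P$ carries an $\cO_P$-linear action of $G_e$. For a finite-dimensional representation $I$ of $G$, regarded as a bundle on $X'$ through the second projection, the sheaf $\beta_*(\alpha_*\cO_X\otimes I)$ on $X$ pulls back to $(\cE\otimes I)^{G_e}$ on $P$.

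Suppose that $I$ is injective as a $G_e$-module, so that it is a summand of some $k[G_e]^{\oplus d}$. Then $(\cE\otimes I)^{G_e}$ is a direct summand of $\cE^{\oplus d}$, compatibly with base change. So it is a vector bundle with fiber $(\cE_x\otimes I)^{G_e}$.

The actions of $G_x$ and $G_e$ on $\cE_x$ commute. Let $E\ne0$ be a weight space for $G_x^0$. By minimality, it suffices to find $I$ as above with $(E\otimes I)^{G_e}\ne 0$. The Steinberg module $\St$ is a representation of $G$ which is injective over $G_e$. (This is \cite[II.10.2]{jantzen} for the derived group of $G$, and the quotient of the two Frobenius kernels is diagonalizable.) Its tensor product with any $G_e$-module is again injective. Hence the functor
\[ I'\mapsto(E\otimes I'\otimes\St\otimes\St^\vee)^{G_e} \]
on $G_e$-modules is exact, and it does not vanish on $E^\vee$. Since $k[G]\to k[G_e]$ is surjective, $E^\vee$ is a subquotient of a finite-dimensional representation $I'$ of $G$. We take $I=I'\otimes\St\otimes\St^\vee$.
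\end{proof}

\subsection{Standard charts}
\label{subsec:standard}
Let $T_r$ be the kernel of the product map $\Gm^r\to\Gm$. The standard chart \eqref{eqn:standard} is $[W/T]$, where $T=\prod_jT_{r_j}$ and
\[ W=\{\,\xi_{j1}\cdots\xi_{jr_j}=t_j\text{ for } 1\le j\le m\,\}\subset U\times\textstyle\prod_j\A^{r_j}. \]
Here $t_1,\dots,t_m$ are the \'etale coordinates on $U$.

\begin{prop}
\label{prop:standard}
If $P$ is a minimal frame stack, then at every $x\in P(k)$ the neighborhood of Lemma \ref{lem:chart} is a standard chart.
\end{prop}

\begin{proof}
The $\chi_i$ generate $M$, because $N$ is faithful. Let $\Lambda\subset\Z^n$ be the lattice of relations among them. For $I\subset\{1,\dots,n\}$ let $\mathbf 1_I\in\Z^n$ be the indicator function, and let $\mathbf 1=(1,\dots,1)$.

The determinant of the cotangent complex of $P$ is pulled back from the line bundle $\det\LL_{X/BG}$ on $X$. Since $H$ is commutative, its fiber at $x$ has degree $\sum\chi_i$. Hence $\mathbf 1\in\Lambda$.

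Let $c\in\Lambda$ and $\tau\in\Z$, and put $I=\{i: c_i<\tau\}$. For large $q$, the entries of
\[ a=q\mathbf 1_I+c-\tau\mathbf 1 \]
satisfy $0\le a_i<q$, and $\sum_i a_i\chi_i=q\sum_{i\in I}\chi_i$. By Lemmas \ref{lem:frob} and \ref{lem:steinberg} we get $\sum_{i\in I}\chi_i=0$, that is, $\mathbf 1_I\in\Lambda$. Taking differences, we see that $\Lambda$ contains the indicator function of every level set of each of its elements.

Declare $i$ and $i'$ equivalent if $c_i=c_{i'}$ for all $c\in\Lambda$. The equivalence classes $I_1,\dots,I_m$ are the level sets of a sufficiently general element of $\Lambda$. So $\Lambda$ is the lattice with basis $\mathbf 1_{I_1},\dots,\mathbf 1_{I_m}$. This says that $H=\prod T_{r_j}$ acts on $N=\prod\A^{r_j}$ in the standard way, where $r_j=|I_j|$, and that $N\gitq H=\A^m$.
\end{proof}

In a standard chart, let $\cW^\circ$ be the open substack on which, for each $j$, at most one of the $\xi_{ji}$ vanishes. It is a union of open subschemes, each mapping isomorphically to $U$. Its complement has codimension at least $2$ and consists of points with positive-dimensional stabilizer. For a minimal frame stack $P$, let $P^\circ$ be the largest open Deligne--Mumford substack. It is $G$-stable, and its pre-image in a standard chart is $\cW^\circ$. In particular $\cO(P^\circ)=\cO(P)$.

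For a smooth Deligne--Mumford stack $Q$, let $J^d_Q$ be the sheaf of principal parts of order $d$. It is a vector bundle and an augmented $\cO_Q$-algebra.

\begin{cor}
\label{cor:jetsextend}
If $P$ is a minimal frame stack, then $J^d_{P^\circ}$ is the pullback of a vector bundle on $X$.
\end{cor}

\begin{proof}
The bundle $J^d_{P^\circ}$ is $G$-equivariant, hence so is its direct image on $P$. On $\cW^\circ$ it is the pullback of $J^d_U$. As $\cW\smallsetminus\cW^\circ$ has codimension at least $2$, the direct image restricts on $\cW$ to the pullback of $J^d_U$.
\end{proof}

\section{Functions on frame bundles of jets}
\label{sec:jets}

In this section $Q$ is a smooth connected Deligne--Mumford stack of dimension $m$ satisfying $(\mathrm D)$. The goal is the following statement.

\begin{prop}
\label{prop:jets}
There are integers $d_1,d_2$ such that, with $Q_1=\Fr(J^{d_1}_Q)$ and $Q_2=\Fr(J^{d_2}_{Q_1})$, the stack $Q_2$ is an algebraic space whose cotangent bundle is generated by differentials of global functions.
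\end{prop}

An \emph{atlas} will be a surjective \'etale morphism $U\to Q$ from an affine scheme, together with an \'etale morphism $t\colon U\to\A^m$. The coordinates identify $J^d_U$ with $\cO_U[z]/(z)^{d+1}$, where $z=(z_1,\dots,z_m)$. Put $R=k[[\eps]]$; an \emph{arc} is a morphism from $\Spec(R)$. For a function $g$ on $U$ and a point or arc $b$ of $U$, we write $g_b(z)$ for the Taylor series of $g$ at $b$. If $b$ is an arc with special point $x$, then $g_b(z)=g_x(t(b)-t(x)+z)$.

\subsection{Separating atlases}
The diagonal $U\to U\times_QU$ is open and closed. Let $C\subset U\times U$ be the closure of the image of its complement. We call the atlas \emph{separating} if $C$ does not meet the diagonal of $U\times U$. In that case $Q$ has trivial stabilizers, so it is an algebraic space.

\begin{lemma}
\label{lem:separating}
For large $d$, the stack $Q'=\Fr(J^d_Q)$ has a separating atlas.
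\end{lemma}

\begin{proof}
Fix an atlas $U$ of $Q$. By $(\mathrm D)$ there is a generically \'etale morphism $s\colon Q\to\A^m$. Let $\mu$ bound the order of vanishing of its Jacobian determinant $\delta$ at all $k$-points of $U$, and let $d\ge2\mu+1$. We show that the atlas $U'=U\times_QQ'\cong U\times\GL_\rho$ is separating, where $\rho$ is the rank of $J^d_Q$.

Suppose not. Then there are arcs $b_1\ne b_2$ of $U$ with the same special point, and matrices $g_1,g_2\in\GL_\rho(R)$ congruent modulo $\eps$, such that the generic points of $(b_1,g_1)$ and $(b_2,g_2)$ map to the same point of the schematic locus of $Q'$. The resulting identification of jet algebras is a substitution $z\mapsto\theta(z)$ with $\theta(0)=0$, and its matrix is $g_1g_2^{-1}$. So we may take $\theta\in z+\eps R[z]^m$, and
\[ s_{b_2}(\theta(z))\equiv s_{b_1}(z)\mod (z)^{d+1}. \]
Put $\eta=t(b_2)-t(b_1)+\theta(z)-z$. Then $\eta\in\eps R[z]^m$ and $\eta(0)\ne0$, and the congruence reads $s_{b_1}(z+\eta)\equiv s_{b_1}(z)$. Taylor's formula and Cramer's rule give
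\begin{equation}
\label{eqn:cramer}
\delta_{b_1}\eta_i\in(\eta_1,\dots,\eta_m)^2+(z)^{d+1}\qquad(1\le i\le m).
\end{equation}

For real $a>0$, let $v_a$ be the monomial valuation on $k[[\eps,z]]$ with $v_a(\eps)=a$ and $v_a(z_i)=1$. The function $h(a)=\min_iv_a(\eta_i)$ is continuous. It tends to $\infty$ with $a$ because $\eps$ divides $\eta$, and it tends to $0$ with $a$ because $\eta(0)\neq0$. Choose $a$ with $h(a)=\mu+1$. Since $v_a(\delta_{b_1})\le\mu$, \eqref{eqn:cramer} gives $2\mu+1\ge\min(2\mu+2,d+1)$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:codimone}
If $Q$ has a separating atlas, there is a morphism $s\colon Q\to\A^r$ which is birational onto the closure of its image and unramified outside a subset of codimension at least $2$.
\end{lemma}

\begin{proof}
By $(\mathrm D)$, finitely many global functions embed the affine open $Q_0$. So it suffices to show that $d\cO(Q)$ generates $\Omega_U$ at each generic point $u$ of the pre-image of a divisor $D_i$.

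Let $K=k(Q)$, let $L$ be the fraction field of $\cO_{U,u}$, and let $\mathfrak o=\cO_{U,u}\cap K$. An element of $\mathfrak o$ is a quotient of two global functions, and after cancelling a power of $f_i$ the denominator is a unit at $u$. So $\mathfrak o$ is a localization of $\cO(Q)$, and it remains to see that the extension of discrete valuation rings $\mathfrak o\subset\cO_{U,u}$ is unramified.

Extend $\cO_{U,u}$ to a valuation ring $\mathfrak o'$ of a Galois closure of the finite separable extension $L/K$. If there were ramification, some element $\sigma$ of the inertia group of $\mathfrak o'$ would act nontrivially on $L$. The morphism $\Spec(\mathfrak o')\to U$ and its composite with $\sigma$ would agree at the closed point. At the generic point they would differ but have the same image in $Q$. Then $C$ would meet the diagonal.
\end{proof}

\subsection{Lifting arcs}
Let $s$ be as in Lemma \ref{lem:codimone}, and let $Y_0\subset\A^r$ be the closure of its image. Let $\Phi=(\Phi_1,\dots,\Phi_l)$ generate the ideal of the variety $Y_0$. The next lemma is a Newton iteration in the style of \cite{elkik}. Its uniformity comes from Huneke's uniform Artin--Rees theorem \cite[Thm.\ 4.12]{huneke}: if $B$ is a finitely generated $k$-algebra and $M'\subset M$ are finite $B$-modules, there is an integer $c$ such that
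\begin{equation}
\label{eqn:AR}
I^nM\cap M'\subset I^{n-c}M'\quad\text{for all ideals } I\subset B\text{ and all } n\ge c.
\end{equation}

\begin{lemma}
\label{lem:lifting}
There is an integer $d\ge1$ with the following property. Let $x\in U(k)$ and $\gamma\in R[[z]]^r$ satisfy
\[ \Phi(\gamma)\equiv0\mod(z)^{d+1},\qquad\gamma\equiv s_x\mod(\eps)+(z)^{d+1}. \]
Then, after adjoining a root of $\eps$, there is an arc $b$ of $U$ with special point $x$ and $s(b)=\gamma(0)$.
\end{lemma}

\begin{proof}
The Jacobian matrices give a complex
\begin{equation}
\label{eqn:complex}
\cO_U^m\stackrel{s'}\longrightarrow\cO_U^r\stackrel{\Phi'(s)}\longrightarrow\cO_U^l.
\end{equation}
It is exact. Indeed it is generically exact, so a section of the kernel has the form $s'\eta$ with $\eta$ rational. Then $\eta$ is regular wherever $s$ is unramified, hence everywhere. Choose $c\ge1$ so that \eqref{eqn:AR} holds over $B=\cO(U)[\eps]$ for the images of both maps. Put $n=4c$ and $d=2n$.

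Let $S=R[[z]]$, with maximal ideal $\fm$. Any $\beta\in S^m$ with $\beta\equiv z$ modulo $\fm^2$ identifies $S$ with the completion of $B$ at $(x,0)$, by $g\mapsto g_x(\beta)$. Over $S$ the complex \eqref{eqn:complex} remains exact. Also \eqref{eqn:AR} holds with the same $c$ for all $\fm$-primary ideals, since these are extended from $B$. We apply it to $I_a=(\eps^a,z_1,\dots,z_m)$, and we say that a vector lies in an ideal if its entries do.

Suppose that $E=\gamma-s_x(\beta)$ lies in $I_a^n$, where $a\ge2$. Since $\Phi(s_x(\beta))=0$ and $\Phi(\gamma)\in I_a^{2n}$, Taylor's formula gives $\Phi'E\in I_a^{2n}$. By \eqref{eqn:AR}, $\Phi'E=\Phi'E_1$ for some $E_1\in I_a^{2n-c}$. By exactness and \eqref{eqn:AR} again, $E-E_1=s'\eta$ for some $\eta\in I_a^{n-c}\subset\fm^2$. Therefore
\[ \gamma-s_x(\beta+\eta)\in I_a^{2n-2c}\subset I_{a+1}^n. \]
The last inclusion holds because $a(2n-2c-j)\ge(a+1)(n-j)$ for $0\le j\le n$.

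After adjoining a $2n$th root of $\eps$ and calling it $\eps$, we have $\gamma-s_x(z)\in I_2^n$. Starting from $\beta_2=z$, we obtain a sequence $\beta_a$ with $\gamma-s_x(\beta_a)\in I_a^n$ and $\beta_{a+1}-\beta_a\in I_a$. The constant terms $\beta_a(0)$ converge to some $\beta_\infty\in\eps R^m$, and $s_x(\beta_\infty)=\gamma(0)$. We take for $b$ the arc through $x$ with $t(b)=t(x)+\beta_\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:jets}}
By Lemma \ref{lem:separating} we may assume that $Q$ has a separating atlas $U$. Take $s$ and $d$ from Lemmas \ref{lem:codimone} and \ref{lem:lifting}. We must show that $\Fr(J^d_Q)$ has an unramified morphism to a quasi-affine scheme.

Let $\bA\subset\GL_\rho$ be the automorphism group of the augmented algebra $k[z]/(z)^{d+1}$. It is smooth and connected. Let $Q'\to Q$ be the $\bA$-torsor of isomorphisms of augmented algebras $J^d_Q\cong\cO[z]/(z)^{d+1}$, so that $\Fr(J^d_Q)=Q'\times^{\bA}\GL_\rho$. The quotient $\GL_\rho/\bA$ is quasi-affine, being the orbit of the multiplication and augmentation tensors in a representation. Suppose that $d\cO(Q')$ generates $\Omega_{Q'}$. Then $Q'$ has an equivariant unramified morphism to a representation $E$ of $\bA$, and $\Fr(J^d_Q)$ is unramified over the quasi-affine scheme $E\times^{\bA}\GL_\rho$.

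Put $U'=U\times_QQ'=U\times\bA$. By $\bA$-equivariance, it is enough to show that $d\cO(Q')$ spans the cotangent space of $U'$ at each point $x'=(x,1)$ with $x\in U(k)$.

The tautological isomorphism sends the $d$-jet of $s$ to an $r$-tuple $\gamma$ of polynomials in $z$, of degree at most $d$, with coefficients in $\cO(Q')$. It satisfies $\gamma(0)=s$ and $\Phi(\gamma)\equiv0$ modulo $(z)^{d+1}$. Since $Q'$ satisfies $(\mathrm D)$, there is a birational morphism $Q'\to Y'$ to a normal affine variety such that $\cO(Y')$ contains these coefficients. Let $y\in Y'$ be the image of $x'$. The constant term of $\gamma$ gives a morphism $Y'\to Y_0$.

Choose a dense open $Y^*\subset Y'$ over which $Q'\to Y'$ is an isomorphism, and which maps into an open subset of $Y_0$ over which $s$ is an isomorphism. Then $U\times_{Y_0}Y^*$ is dense and open in $U'$, and closed in $U\times Y^*$. Let $\Gamma$ be its closure in $U\times Y'$, with the reduced structure. The morphism $U'\to U\times Y'$ factors through $\Gamma$.

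\smallskip
\emph{Step 1: $(x,y)$ is isolated in its fiber of $\Gamma\to Y'$.}
Let $(x_1,y)\in\Gamma(k)$ with $x_1\neq x$. Choose an arc $(b_1,\alpha)$ of $\Gamma$ through this point, with generic point over $Y^*$. Lemma \ref{lem:lifting} applies to $\alpha^*\gamma$, and gives an arc $b$ through $x$ with $s(b)=s(b_1)$. The generic points of $b$ and $b_1$ are distinct and have the same image in $Q$. Hence $(x,x_1)\in C$. This confines $x_1$ to a closed subset of $U$ which does not contain $x$.

\smallskip
\emph{Step 2: $\Gamma\to Y'$ is \'etale at $(x,y)$.}
Let $\Gamma^h$ and $Y^h$ be the spectra of the henselian local rings at $(x,y)$ and at $y$. By Step 1, $\Gamma^h$ is a connected component of $\Gamma\times_{Y'}Y^h$ and is finite over $Y^h$. It is reduced, and it is \'etale over $Y^h$ at each of its generic points. The scheme $\Gamma^h\times_{Y^h}\Gamma^h$ is local, and its closed point maps to $(x,x)\in U\times U$. If $\Gamma^h\to Y^h$ had degree greater than one, the generic fiber of this scheme would have a point off the diagonal. That point would map into $C$, forcing $(x,x)\in C$. So the degree is one, and $\Gamma^h=Y^h$ because $Y^h$ is normal.

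\smallskip
\emph{Step 3: extension of the coordinates.}
Let $Z\subset\Gamma$ be a connected affine open neighborhood of $(x,y)$ which is \'etale over $Y'$, and put $Q'_Z=Q'\times_{Y'}Z$. The part of $Q'_Z$ over $Y^*$ is dense, and it is an open subset of $U\times_{Y_0}Y^*\subset U'$. This defines a rational map
\[ \psi\colon Q'_Z\dashrightarrow U'=U\times\bA. \]
We claim that $\psi$ is a morphism. Since $Q'_Z$ is smooth and $U'$ is affine, it suffices to check this at a point $\zeta$ of codimension one.

There are two morphisms $g_1,g_2\colon Q'_Z\to Q$, through $Q'$ and through $Z\to U$ respectively. They agree generically, so $sg_1=sg_2$. The first component of $\psi$ is the morphism $Q'_Z\to Z\to U$. The second compares the tautological trivialization of $g_1^*J^d_Q$ with the coordinate trivialization of $g_2^*J^d_Q$. So we must show that the generic identification of these two algebras is an isomorphism at $\zeta$.

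As $g_1$ is smooth, $g_1(\zeta)$ has codimension at most one, and $s$ is unramified there. Hence the closure of $sg_1(\zeta)=sg_2(\zeta)$ has dimension at least $m-1$. So $g_2(\zeta)$ also has codimension at most one, and $s$ is unramified there too. Where $s$ is unramified, the algebra $J^d_Q$ is generated by the jets of the components of $s$. Therefore $g_1^*J^d_Q$ and $g_2^*J^d_Q$ are generated at $\zeta$ by the same elements of their common generic fiber. This proves the claim.

\smallskip
The pre-image of $Z$ in $U'$ is an open neighborhood of $x'$. It maps to $Q'_Z$, and the composite of this map with $\psi$ is the inclusion into $U'$. Hence the differentials of functions on $Q'_Z$ span the cotangent space at $x'$. By flat base change $\cO(Q'_Z)=\cO(Q')\otimes_{\cO(Y')}\cO(Z)$, and $Z$ is \'etale over $Y'$. So $d\cO(Q')$ already spans this cotangent space.
\qed

\section{The stabilization morphism}
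\label{sec:stab}

\begin{prop}
\label{prop:stab}
Every minimal frame stack has an enlargement $P$, with structure group $G$, such that $P^\circ$ is an algebraic space and the following holds. Every finite subset of $\cO(P)$ lies in a finitely generated normal $G$-stable subalgebra, with spectrum $\bar Y$, such that
\begin{itemize}
\item[$\mathrm{(i)}$] $P\to\bar Y$ is an isomorphism over a dense open subset;
\item[$\mathrm{(ii)}$] $P^\circ\to\bar Y$ is \'etale;
\item[$\mathrm{(iii)}$] for every standard chart $\cW$ of $P$, the morphism $\cW\to\bar Y$ factors through an \'etale morphism $U\to\bar Y$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{lem:D} we may assume that $P$, and hence $P^\circ$, satisfies $(\mathrm D)$. By Corollary \ref{cor:jetsextend} and Lemma \ref{lem:minimal}, $\Fr(J^d_{P^\circ})$ is the Deligne--Mumford locus of an enlargement of $P$. Applying this twice and using Proposition \ref{prop:jets}, we may assume that $P^\circ$ is an algebraic space and that $d\cO(P)$ generates $\Omega_{P^\circ}$.

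The algebra $\cO(P)$ is normal, is a union of finite-dimensional representations of $G$, and has fraction field $k(P)$. Take a large finite-dimensional subrepresentation, and let $\cO(\bar Y)$ be the normalization of the algebra that it generates. Then $P^\circ\to\bar Y$ is birational and unramified. It is \'etale because $\bar Y$ is normal \cite[I.9.5]{sga1}.

A morphism from $\cW$ to an affine scheme factors through $U=\Spec(\cO(\cW))$. Since $U$ is isomorphic to an open subscheme of $\cW^\circ$, we get (iii). It follows that $P\smallsetminus P^\circ$ does not dominate $\bar Y$, which gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
In Proposition \ref{prop:stab}, let $Y\subset\bar Y$ be the image of $P^\circ$. It is open, smooth and $G$-stable. It contains the image of $P$, because $\cW^\circ\to U$ is surjective. The equivariant morphism $P\to Y$ descends to $X\to[Y/G]$, and the charts are given by Proposition \ref{prop:standard}.
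\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}
\label{sec:proof}

Let $\pi\colon P\to X$ and $P\to Y\subset\bar Y$ be as in Section \ref{sec:stab}.

\subsection{Quasi-affine diagonal}
Fix $x\in P(k)$ and a standard chart $\cW=[W/T]$ at $x$, with base points $w\in W$ and $u\in U$. Shrink $U$ so that the divisors $\{t_j=0\}$, which pass through $u$, are irreducible. Each divisor $D_{ji}=\{\xi_{ji}=0\}$ of $W$ is flat over $\{t_j=0\}$ with irreducible generic fiber, so it is irreducible. Put $P_U=P\times_{\bar Y}U$. The induced morphism $\cW\to P_U$ is \'etale.

On the stack of semistable curves, the divisors $D_{j1},\dots,D_{jr_j}$ have the same image in $P_U$. The next lemma, which extends the observation of \cite[Prop.\ 5.2]{kresch} and \cite[\S 2.2]{ak}, shows that a quasi-affine diagonal rules this out.

\begin{lemma}
\label{lem:divisors}
If $X$ has quasi-affine diagonal, then each $D_{ji}$ is the pullback of a divisor on $P_U$. Consequently every character of $T$ occurs as the fiber at $w$ of a line bundle on $P_U$.
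\end{lemma}

\begin{proof}
Let $E_{ji}\subset P_U$ be the closure of the image of $D_{ji}$. It is a prime divisor. Its pullback to $W$ is reduced and lies in $\{t_j=0\}$, so it is a sum of some of the $D_{ji'}$. It suffices to derive a contradiction from $E_{j1}=E_{j2}$.

The scheme $Z=W\times_{P_U}W$ is smooth and quasi-affine, and $T\times T$ acts on it. Write $\xi$ and $\xi'$ for the coordinates on the two factors. There is an equivariant morphism
\[ W\times T=W\times_\cW W\to Z, \]
under which $\xi'_{ji}=h_{ji}\xi_{ji}$, where the $h_{ji}$ are the coordinates on $T$. It is an isomorphism over a dense open subset of $U$, and $Z$ is flat over $U$. So it is birational. It embeds $\{w\}\times T$ in $Z$, as the identity component of $G_x$.

Since $Z$ is quasi-affine, some $g\in\cO(Z)$ is nonconstant on the subgroup of $\{w\}\times T$ where $h_{j1}h_{j2}=1$ and all other coordinates are $1$. We may take $g$ to be an eigenfunction of $T\times T$. On $W\times T$ it is then the product of an eigenfunction $g_0\in\cO(W)$ and a character of $T$. As $g_0(w)\ne0$, the function $g_0$ is invariant, so $g_0\in\cO(U)$. Thus
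\[ g=g_0\prod_{l,i}(\xi'_{li}/\xi_{li})^{e_{li}},\qquad g_0(u)\ne0,\quad e_{j1}\ne e_{j2}. \]
By symmetry we may assume $e_{j1}>e_{j2}$.

Because $E_{j1}=E_{j2}$, some component of the pre-image of this divisor in $Z$ dominates $D_{j1}$ under the first projection and $D_{j2}$ under the second. Both projections are smooth. So along this component $\xi_{j1}$ and $\xi'_{j2}$ vanish to order one, while $g_0$ and the other coordinates are generically invertible. Hence $g$ has order $e_{j2}-e_{j1}<0$ there, a contradiction.

The last assertion holds because the degrees of the $\xi_{ji}$ generate the character group of $T$.
\end{proof}

These line bundles need not descend to $P$. Their Chern classes, however, lie in coherent cohomology, which commutes with the base change from $\bar Y$ to $U$.

\begin{prop}
\label{prop:quotient}
If $X$ has quasi-affine diagonal, then $P$ is an algebraic space.
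\end{prop}

\begin{proof}
The cotangent complex $\LL_P$ is perfect of amplitude $[0,1]$. On the chart at $x$ it is $[\Omega_W\to\Lie(T)^\vee\otimes\cO_W]$, and the differential vanishes at $w$. Thus its derived fiber at $x$ has
\[ H^0=\Omega_W\otimes k(w),\qquad H^1=\Lie(T)^\vee. \]
A line bundle on $P_U$ is a morphism to $B\Gm$. Since $\LL_{B\Gm}=\cO[-1]$, it gives a class in $H^1(P_U,\LL_{P_U})$. The image of this class in $\Lie(T)^\vee$ is the differential of the character by which $T$ acts on the fiber. By Lemma \ref{lem:divisors} these images span $\Lie(T)^\vee$. Flat base change gives
\[ H^1(P_U,\LL_{P_U})=H^1(P,\LL_P)\otimes_{\cO(\bar Y)}\cO(U), \]
so $H^1(P,\LL_P)\to\Lie(T)^\vee$ is surjective. This holds at every $x\in P(k)$. Hence finitely many classes in $H^1(P,\LL_P)$ generate the coherent sheaf $\mathcal H^1(\LL_P)$.

Now $\LL_P=\pi^*\LL_{X/BG}$, and $\pi$ is affine, so
\[ H^1(P,\LL_P)=H^1(X,\LL_{X/BG}\otimes\pi_*\cO_P). \]
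The sheaf $\pi_*\cO_P$ is the filtered union of the vector bundles attached to the finite-dimensional subrepresentations of $k[G]$, and cohomology commutes with this union. So each of our classes comes from $H^1(X,\LL_{X/BG}\otimes\cE^\vee)$ for some vector bundle $\cE$ on $X$. Taking a direct sum, we obtain a vector bundle $\cE$ and a morphism
\[ \cE[-1]\to\LL_{X/BG} \]
which is surjective on $\mathcal H^1$. Let $V$ be its cone. The derived fibers of $V$ are concentrated in degree zero, so $V$ is a vector bundle on $X$.

The fiber of $\pi^*V$ at $x$ contains $\Omega_W\otimes k(w)$, on which $T$ acts faithfully. Since $P$ is minimal, $T=1$. This holds for every $x$, so $P=P^\circ$, which is an algebraic space.
\end{proof}

\subsection{Affine diagonal}

\begin{prop}
\label{prop:affine}
If $X$ has affine diagonal, then some enlargement of $P$ is a quasi-affine scheme.
\end{prop}

\begin{proof}
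By Proposition \ref{prop:quotient}, $P\to Y$ is an \'etale birational morphism of algebraic spaces. Consider the complement of the largest open subset of $Y$ over which it is an isomorphism. Let $B$ be the union of the components of codimension one of this complement, and let $D\subset P$ be the pre-image of $B$. These are reduced $G$-stable Cartier divisors.

The fiber $P_\beta$ over a generic point $\beta$ of $B$ is a finite \'etale $k(\beta)$-scheme. By flat base change, $\cO(P_\beta)=\cO(D)\otimes_{\cO(\bar Y)}\cO_{Y,\beta}$. So there is a finite-dimensional $G$-stable subspace $L\subset\cO(D)$ which contains $1$ and separates the geometric points of each $P_\beta$. The kernel $V$ of the surjection
\[ L\otimes_k\cO_P\to\cO_D \]
is a $G$-equivariant vector bundle.

Enlarge $P$ by $V$, and apply Proposition \ref{prop:stab} to the result. We obtain a frame stack $P'$ over $P$ on which $V$ is trivialized, and an \'etale birational morphism $P'\to\bar{Y'}$. We may require $\cO(\bar{Y'})$ to contain $\cO(\bar Y)$ and the entries of the matrix $\Theta$ of the inclusion $V\to L\otimes\cO_{P'}$.

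Put $Z=P'\times_{\bar{Y'}}P'$. The diagonal $P'\to Z$ is a dense open immersion, and it is affine. So its complement is empty or of pure codimension one. Suppose that $(\zeta_1',\zeta_2')$ is a geometric generic point of the complement, and let $\zeta_1,\zeta_2$ be the images in $P$.

The pre-image in $Z$ of the diagonal of $P\times_YP$ is open. As $P'\to P$ is separated, it contains the diagonal of $Z$ as a closed dense subset, so the two coincide. Hence $\zeta_1\ne\zeta_2$. Their common image in $Y$ has codimension at most one, because $Z\to Y$ is smooth. It is therefore a generic point of $B$.

The image of $\Theta(\zeta_i')$ is the kernel of the evaluation of $L$ at $\zeta_i$. We have $\Theta(\zeta'_1)=\Theta(\zeta'_2)$, and both evaluations send $1$ to $1$. So the two evaluations agree, contrary to the choice of $L$. Thus $P'\to\bar{Y'}$ is an \'etale monomorphism, that is, an open immersion.
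\end{proof}

\subsection{Conclusion}
\label{subsec:end}
We recall Totaro's theorem \cite[Thm.\ 1.1 and Prop.\ 1.3]{totaro}. For a normal stack of finite type over a field, with affine stabilizers, the following are equivalent: it has the resolution property; it is $[U/\GL_n]$ with $U$ quasi-affine; it is $[\Spec(A)/G]$ with $G$ an affine group scheme of finite type. These conditions imply that the diagonal is affine.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
It suffices to prove Theorem \ref{thm:general}. A stack $[U/\GL_n]$ has a faithful vector bundle. Its diagonal is quasi-affine, because that of the quasi-separated algebraic space $U$ is, and it is affine if $U$ is quasi-affine. So the conditions are necessary.

For the converse, suppose first that $k$ is algebraically closed. We may treat the connected components separately. Propositions \ref{prop:quotient} and \ref{prop:affine} give $X\cong[P/G]$ with $P$ an algebraic space, respectively a quasi-affine scheme. Embed $G$ in $\GL_n$ as a group of block diagonal matrices, and take $U=P\times^G\GL_n$. In the second case $U$ is quasi-affine over the affine scheme $\GL_n/G$, hence quasi-affine.

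For general $k$, the presentation over $\bar k$ is defined over a finite extension $k'$. Being a global quotient descends along the finite flat cover $X_{k'}\to X$ \cite[Lem.\ 2.13]{ehkv}. The resolution property descends as well: the direct image of a vector bundle is a vector bundle, and a coherent sheaf $\mathcal F$ on $X$ is a quotient of $\mathcal F\otimes_kk'$. Totaro's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
By Nagata's theorem and Remark \ref{rem:closed}, applied over $\bar k$, the stack $X$ is toral. Apply Theorem \ref{thm:main}(ii) and Totaro's theorem.
\end{proof}

\end{document}
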